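\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\ar}{\mathrm{ar}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\1}{\mathbf{1}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}
\title{Testing Signed Expansion within Any Constant Factor\\ Requires Linearly Many Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The standard sublinear testers for expansion and small set expansion accept graphs of expansion $\phi$, but reject only at a threshold of about $\phi^2$ or below. We ask whether such a gap can be reduced to a constant factor. We show that for \emph{signed} expansion, that is, for Trevisan's bipartiteness ratio, it cannot.

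For every sufficiently small $\phi>0$, we prove that $\Omega(n)$ queries are needed to distinguish $n$-vertex graphs of bipartiteness ratio at least $\phi\log^{1/9}(1/\phi)$ from graphs that become bipartite after deleting a $\phi$ fraction of their edges. The maximum degree is an absolute constant, and the bound also holds for quantum algorithms. It follows that testing signed expansion of sets of volume at most $k$ within any constant factor takes $\Omega(k)$ queries, and that tolerant testing of bipartiteness with any constant ratio takes $\Omega(n)$ queries. Previously a linear bound for tolerant testing was known only for small ratios. For a large ratio $C$, the known exponent tended to $1/2$ as $C$ grew.

The proof introduces a \emph{threshold construction}, which turns a layered system of linear constraints into a graph that is larger by only a constant factor. Its analysis combines Ramsey's theorem with an isoperimetric property of the hyperplanes with $\pm1$ normals. The corresponding question for unsigned conductance remains open.
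\end{abstract}

\section{Introduction}
A graph property tester inspects a small part of a large graph and decides, with probability at least $2/3$, whether the graph has a given property or is far from having it. We work in the \emph{adjacency list} model~\cite{GR02}, in which the tester may ask for the degree of a vertex or for its $i$th neighbor. A graph of bounded degree can be read with $O(n)$ queries, so the first question about any testing problem is whether $o(n)$ queries suffice.

Random walks give testers with about $\sqrt n$ queries for bipartiteness~\cite{GR99} and for expansion~\cite{GR00,CS10,KS11,NS10}. Li and Peng~\cite{LP15} extended this approach to small set expansion in general graphs. These expansion testers all have a gap: they accept graphs of expansion $\phi$, and they reject graphs that are far from having expansion $\phi^*$, where $\phi^*=O(\phi^2)$. The testers of~\cite{LP15} have $\phi^*\approx\phi^4$ or $\phi^*\approx\phi^2$, depending on the type of queries and of error. The gap comes from Cheeger's inequality, since random walks measure eigenvalues rather than cuts. Is it a weakness of random walks, or is it forced on every sublinear algorithm? In particular, can $\phi^*=\Omega(\phi)$ be achieved with, say, $n^{0.99}$ queries?

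We study this question for the signed version of expansion. Let $G=(V,E)$ have $m$ edges, and let $F:V\to\{-1,0,1\}$ describe a vertex set together with a $2$-coloring of it. Following Trevisan~\cite{Tre12}, define
\[
\vol(F):=\sum_{v\in V}\deg(v)|F(v)|,\qquad
\beta(F):=\frac{\sum_{uv\in E}|F(u)+F(v)|}{\vol(F)}.
\]
The \emph{bipartiteness ratio} $\beta(G)$ is the minimum of $\beta(F)$ over all $F$ of positive volume. The number $\beta(F)$ is exactly the conductance of the set $\{(v,F(v)):F(v)\ne0\}$ in the bipartite double cover of $G$. Thus $\beta(G)$ is the least conductance of a set in the double cover that contains at most one copy of each vertex. It is related to the largest eigenvalue of the normalized Laplacian by a Cheeger inequality with the usual quadratic loss~\cite{Tre12}, and its small set version was studied in~\cite{LP13}. We call $G$ a \emph{signed $(k,\phi)$-expander} if $\beta(F)\ge\phi$ whenever $0<\vol(F)\le k$.

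Let $\tau(G)$ be the least fraction of the edges whose deletion makes $G$ bipartite. This is the minimum of $\beta(F)$ over all $F$ with values $\pm1$, so $\beta(G)\le\tau(G)$.

\subsection{Our results}
We show that no sublinear algorithm achieves a constant gap for signed expansion. Logarithms are to base $2$. The constants hidden in our lower bounds depend on the expansion parameter and are very small.

\subsubsection{Lower bounds for signed expansion}
\begin{theorem}\label{thm:main}
There are absolute constants $d$ and $\phi_0>0$ such that the following holds for every fixed $0<\phi<\phi_0$. Suppose that an algorithm has degree and neighbor query access to an $n$-vertex graph $G$ of maximum degree at most $d$, and distinguishes
\[
\beta(G)\ge\phi\log^{1/9}(1/\phi)\qquad\text{from}\qquad\tau(G)\le\phi
\]
with probability at least $2/3$. Then it makes $\Omega(n)$ queries. This holds even if the algorithm is given the number of edges and may make quantum queries.
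\end{theorem}

In the first case every colored set expands, however small it is. In the second case a single coloring of the whole graph has a ratio that is smaller by an unbounded factor. We can state the consequence for small sets in the format of~\cite{LP15}.

\begin{corollary}\label{cor:sse}
Fix a sufficiently small $\phi^*>0$, and let $\phi=\phi^*\log^{1/10}(1/\phi^*)$ and $\varepsilon=\phi^*/4$. Any tester that accepts signed $(k,\phi)$-expanders and rejects graphs that are $\varepsilon$-far from every signed $(k,\phi^*)$-expander makes $\Omega(k)$ queries. This holds for graphs of maximum degree $d$ whose number of vertices is any multiple of $\lfloor k/2d\rfloor$.
\end{corollary}

\subsubsection{Lower bound for tolerant testing of bipartiteness}
An $(\varepsilon,\varepsilon')$-tolerant tester~\cite{PRR06} for bipartiteness accepts if $\tau(G)\le\varepsilon$ and rejects if $\tau(G)\ge\varepsilon'$. Since $\beta(G)\le\tau(G)$, Theorem~\ref{thm:main} immediately gives the following.

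\begin{corollary}\label{cor:tolerant}
For fixed $0<\varepsilon<\phi_0$ and $\varepsilon<\varepsilon'\le\varepsilon\log^{1/9}(1/\varepsilon)$, every $(\varepsilon,\varepsilon')$-tolerant tester for bipartiteness of graphs of maximum degree $d$ makes $\Omega(n)$ queries. Hence for every constant $C$ there is $\varepsilon>0$ such that estimating the Min-UnCut value within a factor $C$ and additive error $\varepsilon m$ takes $\Omega(n)$ queries.
\end{corollary}

These bounds are optimal in $n$. In contrast, ordinary bipartiteness is testable with $\widetilde O(\sqrt n)$ queries~\cite{GR99}.

\subsubsection{Graph transformation}
We start from a system of linear constraints arranged in many layers. It has a satisfiable version and a random version, and these look the same until linearly many constraints have been read. We transform the system into a graph whose vertices are threshold functions $\sgn(\sum_{j=1}^h w_jX_j)$. Here $w\in(0,1)^h$, and $X_j$ is a random $\pm1$ function of the label in the $j$th of $h$ chosen layers. As $w$ moves, this function changes only on hyperplanes with $\pm1$ normals. We join the functions on the two sides of such a wall and weight the edge by the area of the wall. A true solution of the system pays for one hyperplane, whose area is at most $\sqrt2$.

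In the random system, a cheap assignment must still depend noticeably on individual labels. If the layers are chosen by means of Ramsey's theorem, then almost every such label is tied to one layer $j$ and disappears when $w_j$ reaches $0$. The assignment must therefore pay for surfaces that block movement in coordinate directions. A surface made of walls with $\pm1$ normals is $\sqrt h$ times larger than its projection in any coordinate direction. This is the source of the gap. The formal statement is Theorem~\ref{thm:construction}.

\subsection{Other related work}
Goldreich and Ron~\cite{GR02} proved $\Omega(\sqrt n)$ lower bounds for testing bipartiteness and expansion. Yoshida~\cite{Yos11} and Chiplunkar et al.~\cite{CKKMP18} gave lower bounds of the form $n^{1/2+\delta}$ for tolerant versions of these problems, where $\delta$ tends to $0$ as the ratio between the two thresholds grows. Kayal, Sen and Szab\'o~\cite{KSS26} proved near-optimal quantum lower bounds for the non-tolerant problems, and asked how the complexity of expansion testing depends on the gap. Tolerant bipartiteness testers were given for expanders by Peng and Yoshida~\cite{PY23}, for clusterable graphs by Jha and Kumar~\cite{JK24}, and for general graphs with $\varepsilon=O(1/\log n)$ by Yoshida~\cite{Yos26}. The last paper also discusses a question of Fei and Rubinfeld about sublinear testers with constant tolerance. Corollary~\ref{cor:tolerant} limits the tolerance that any such tester can have.

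Linear lower bounds go back to Bogdanov, Obata and Trevisan~\cite{BOT02}, and were extended to other constraint problems in~\cite{Yos11,Fei25}. We use their idea that small parts of a random linear system have no linear dependencies. The bound of~\cite{BOT02} for Max-Cut gives Corollary~\ref{cor:tolerant} for one fixed ratio close to $1$. The standard gadget reductions from pairwise independent predicates cannot give a ratio above $2.54$~\cite{HHMOW17}.

Two recent preprints~\cite{OAI26a,OAI26b} show that Min-UnCut and uniform sparsest cut are NP-hard to approximate within any constant factor. Their reductions increase the size polynomially, so they do not give linear query bounds, and we do not use their results. They also query thresholds of random sums. One test in~\cite{OAI26a} changes a query on all labels with a given pattern, and is a close relative of our wall test.

Several other ingredients are adapted from earlier work. These are the folded long code~\cite{BGS98}, multilayered label cover~\cite{DGKR05}, and degree reduction by expanders~\cite{PY91}. Our way of finding influential labels follows the random restriction arguments of~\cite{Bou02,KKO18}. Our use of Ramsey's theorem is inspired by the lower bound for privately learning thresholds~\cite{ALMM19} and by the canonical Ramsey theorem~\cite{ER50}.

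\subsection{Organization of the paper}
Section~\ref{sec:prelim} collects three tools. Section~\ref{sec:layers} introduces layered linear systems. Section~\ref{sec:construction} defines and analyzes the threshold construction. Section~\ref{sec:lower} passes to graphs of bounded degree and proves Theorem~\ref{thm:main} and Corollary~\ref{cor:sse}. Section~\ref{sec:conclusion} states the questions that remain.

\section{Preliminaries}\label{sec:prelim}
We write $[n]=\{1,\dots,n\}$. A graph with $m$ edges is \emph{$\varepsilon$-far} from a property if at least $\varepsilon m$ edge insertions and deletions are needed to obtain the property. Random choices are uniform and independent unless stated otherwise. To \emph{resample} a variable is to replace it by a fresh uniform value.

\subsection{Noisy influences}
Let $g:\{\pm1\}^R\to\{-1,0,1\}$ have Fourier coefficients $\hat g(S)$, so that $\sum_S\hat g(S)^2=\E|g|$. We use the following standard facts~\cite{OD14}. If $x'$ is obtained from $x$ by resampling the coordinates in $B$, then
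\begin{equation}\label{eq:resample}
\E\,(g(x)-g(x'))^2=2\sum_{S\cap B\ne\emptyset}\hat g(S)^2 .
\end{equation}
If $g'$ is obtained from $g$ by fixing the coordinates outside $R'$ at random, then for $U\subseteq R'$,
\begin{equation}\label{eq:restrict}
\E\,\hat g'(U)^2=\sum_{S:\,S\cap R'=U}\hat g(S)^2 .
\end{equation}
Finally, every linear form $\mathcal L$ in independent random signs satisfies $\E\mathcal L^4\le3(\E\mathcal L^2)^2$.

The \emph{noisy influence} of a set $B$ is
\[
\nu_B(g):=\sum_{S\cap B\ne\emptyset}2^{-|S|}\hat g(S)^2 .
\]
Elements of $B$ on which $g$ does not depend play no role. We write $\nu_e$ for $\nu_{\{e\}}$.

\begin{lemma}\label{lem:influence}
Let $g,g':\{\pm1\}^R\to\{-1,0,1\}$.
\begin{enumerate}
\item[(a)] We have $\nu_B(g)\le\sum_{e\in B}\nu_e(g)$ and $\sum_{e}\nu_e(g)\le\frac12\E|g|$.
\item[(b)] If the sets $B_\ell$ are disjoint, then $\sum_\ell|\nu_{B_\ell}(g)^2-\nu_{B_\ell}(g')^2|\le4\,\E|g-g'|$.
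\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from the definition and from $s2^{-s}\le\frac12$ for integers $s\ge0$. For (b), obtain $y$ from $x$ by resampling each coordinate with probability $1/2$, and obtain $y'$ from $y$ by resampling $B$. Then $\nu_B(g)=\E[g(x)g(y)]-\E[g(x)g(y')]$. Each of $x,y,y'$ is uniform, so $|\nu_B(g)-\nu_B(g')|\le4\,\E|g-g'|$. By (a), $\sum_\ell(\nu_{B_\ell}(g)+\nu_{B_\ell}(g'))\le1$, and (b) follows.
\end{proof}

\subsection{Chambers of the cube}
Let $h\ge2$. The $2^{h-1}$ hyperplanes $\langle w,\sigma\rangle=0$, with $\sigma\in\{\pm1\}^h$, cut the cube $(0,1)^h$ into finitely many open convex \emph{chambers}. Two chambers $K,K'$ are \emph{adjacent} if they share an $(h-1)$-dimensional face, which we call a \emph{wall}. Let $\ar(K,K')$ be its Euclidean area. For a real function $g$ on the chambers, define
\[
\per(g):=\sum_{\{K,K'\}\text{ adjacent}}\ar(K,K')\,|g(K)-g(K')| .
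\]
We write $g(w)$ for the value on the chamber containing $w$. Let $w^{(j)}$ be $w$ with its $j$th coordinate set to $0$. For almost every $w$, the point $w^{(j)}$ lies on none of the hyperplanes. It then has the same signs $\sgn\langle w^{(j)},\sigma\rangle$ as a unique chamber, and $g(w^{(j)})$ denotes the value on that chamber.

\begin{lemma}\label{lem:wall}
Let $w$ be uniform in $(0,1)^h$.
\begin{enumerate}
\item[(a)] For every $g$ and every $j\in[h]$, we have $\E|g(w)-g(w^{(j)})|\le\per(g)/\sqrt h$.
\item[(b)] If $g\ge0$, then $\sum_{\{K,K'\}}\ar(K,K')(g(K)+g(K'))\le2^h(\sqrt h\,\E g(w)+\per(g))$.
\item[(c)] If $g(w)=\sgn\langle w,\sigma\rangle$ for some $\sigma\in\{\pm1\}^h$, then $\per(g)\le2\sqrt2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider the unit segment in the cube that passes through $w$ in direction $j$. Almost surely it misses the intersections of distinct hyperplanes. Every wall has a unit normal with coordinates $\pm1/\sqrt h$, so the segment crosses the wall between $K$ and $K'$ with probability $\ar(K,K')/\sqrt h$. The expected total variation of $g$ along the segment is therefore $\per(g)/\sqrt h$, which gives (a).

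The segment crosses at most $2^{h-1}$ walls, and the maximum of $g$ on it is at most $g(w)$ plus the total variation. This gives (b). Part (c) is Ball's theorem~\cite{Bal86} that every hyperplane section of the unit cube has area at most $\sqrt2$.
\end{proof}

The important feature of (a) is that its right-hand side does not depend on $j$.

\subsection{Spread sets of layers}
For a set $\bt$ of $N$ integers and $I\subseteq[N]$, let $\bt_I$ consist of the elements of $\bt$ whose ranks lie in $I$. The next lemma gives a random set whose subsets of equal size have almost the same distribution. The distribution $\Pi$ records where the errors occur.

\begin{lemma}\label{lem:spread}
For all $N>h$ and $\eta>0$ there are an integer $H$, a random $N$-element set $\bt\subseteq[H]$, and a probability distribution $\Pi$ on the $h$-element subsets of $[H]$ with the following property. Let $I,I'\subseteq[N]$ have equal size. Let $\mu\ge0$ be a function on $h$-element sets, and let $\varphi$ be a function on $|I|$-element sets with $0\le\varphi(S)\le\sum_{T\subseteq S,\,|T|=h}\mu(T)$. Then
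\[
|\E\varphi(\bt_I)-\E\varphi(\bt_{I'})|\le\eta\,\E_{T\sim\Pi}\,\mu(T).
\]
\end{lemma}
\begin{proof}
Let $p_I$ be the law of $\bt_I$. Let $\Delta=\sum_{I,I'}\|p_I-p_{I'}\|_1$, where the sum is over the at most $4^N$ pairs of equal size. Then $\Delta$ is the maximum of
\[
\E\sum_{I,I'}\big(\psi_{I,I'}(\bt_I)-\psi_{I,I'}(\bt_{I'})\big)
\]
over all families of functions $\psi_{I,I'}$ with values in $[-1,1]$.

Fix such a family. Color each subset of $[H]$ of size at most $N$ by the values of the $\psi_{I,I'}$ on it, rounded down to multiples of $8^{-N}\eta$. The number of colors is bounded in terms of $N$ and $\eta$. If $H$ is large enough, Ramsey's theorem gives an $N$-element set whose subsets of each size all have the same color. On this set the sum above is at most $2^{-N}\eta$. By the minimax theorem, some distribution of $\bt$ has $\Delta\le2^{-N}\eta$.

Now put $\Pi_0(T)=\sum_{I,I'}\sum_{S\supseteq T}|p_I(S)-p_{I'}(S)|$. Its total mass is at most $2^N\Delta\le\eta$. Any probability distribution $\Pi\ge\Pi_0/\eta$ has the required property.
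\end{proof}

\section{Layered linear systems}\label{sec:layers}
Let $q$ be a prime and let $H,D,n_0$ be positive integers. For $0\le t\le H$, \emph{layer} $t$ has node set $V_t=[n_0]\times[D]^t$ and label set $\Sigma_t=\F_q^{2^t}$. We identify $\Sigma_t$ with $\Sigma_{t-1}\times\Sigma_{t-1}$.

For every $1\le t\le H$, $\mathbf d\in[D]^t$ and $\alpha\in\F_q$, choose a random permutation $P_{\mathbf d,\alpha}$ of $[n_0]$. The node $u=(x,\mathbf d)\in V_t$ has an arc $e=(u,\alpha)$ to the node
\[
u^\alpha:=(P_{\mathbf d,\alpha}(x),d_1,\dots,d_{t-1})\in V_{t-1}.
\]
This arc carries a \emph{shift} $b_e\in\Sigma_{t-1}$ and the projection
\[
\pi_e:\Sigma_t\to\Sigma_{t-1},\qquad \pi_e(a',a'')=a'+\alpha a''+b_e .
\]
All fibers of $\pi_e$ have the same size. We consider two distributions of shifts.
\begin{itemize}
\item In the \emph{random system}, the shifts are independent and uniform.
\item In the \emph{planted system}, we choose a uniform label $a_u$ for every node, and choose the shifts so that $\pi_{(u,\alpha)}(a_u)=a_{u^\alpha}$ for every arc.
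\end{itemize}

A \emph{chain} $c$ is a directed path $z_H,z_{H-1},\dots,z_0$, together with its arcs, where $z_t\in V_t$. For $s\le t$, let $\pi_{t\to s}:\Sigma_t\to\Sigma_s$ be the composition of the projections along $c$. All nodes below the top layer have the same in-degree. Hence, in a uniform chain, each $z_t$ is uniform in $V_t$. Given $z_t$, the parts of the chain above and below $z_t$ are independent.

\begin{lemma}\label{lem:independent}
For all $H,q,D$ there is $\gamma>0$ such that, with probability at least $0.99$ over the permutations, any set of at most $\gamma n_0$ shifts of the planted system is independent and uniform.
\end{lemma}
\begin{proof}
Let $\xi=1/(6H+6)$, and write the number of nodes as $N_0n_0$. A random permutation maps $i$ given points into a given set of density $\lambda$ with probability at most $\lambda^i$. So the probability that some $j\le\gamma n_0$ nodes span at least $(1+\xi)j$ arcs is at most
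\[
\sum_{1\le j\le\gamma n_0}\Big(\frac{eN_0n_0}{j}\Big)^j2^{qj}\Big(\frac j{n_0}\Big)^{(1+\xi)j}
\le\sum_{j\ge1}(eN_02^q\gamma^\xi)^j\le0.01
\]
for small $\gamma$. Assume that there is no such set of nodes.

The shifts are linear functions of the uniform labels. If some at most $\gamma n_0$ of them are not jointly uniform, then there is an identity $\sum_{e\in E'}\langle y_e,b_e\rangle=0$, valid for all labels, with $1\le|E'|\le\gamma n_0$ and all $y_e\ne0$. Comparing the coefficients of $a_u$ gives
\[
\sum_{e\in E'\text{ entering }u}y_e=\sum_{e=(u,\alpha)\in E'}(y_e,\alpha y_e).
\]
Let $V'$ be the set of endpoints of $E'$. The equation rules out nodes of degree $1$ in $E'$. It also rules out nodes of degree $2$ with two outgoing arcs, because these arcs have different $\alpha$. So from any node of degree $2$ we can move up along entering arcs until we reach a node of degree at least $3$. At most $H$ nodes of degree $2$ arrive through any given last arc.

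Let $D_3$ be the sum of all degrees that are at least $3$. We get $|V'|\le(H+1)D_3$. Also $|E'|-|V'|=\frac12\sum_{u\in V'}(\deg(u)-2)\ge D_3/6$. Hence $(1+\xi)|V'|\le|E'|\le\gamma n_0$, a contradiction.
\end{proof}

In the random system, guesses about the labels in one layer are almost never consistent with labels in the next layer. We need this also when guesses are made at very few nodes.

\begin{definition}
Let $0\le s<H$, and let $A_v\subseteq\Sigma_s$, for $v\in V_s$, be sets with $|A_v|\le|\Sigma_s|/q$. A node $u\in V_{s+1}$ is \emph{bad} if some $a\in\Sigma_{s+1}$ satisfies $\Pr_\alpha[\pi_{(u,\alpha)}(a)\in A_{u^\alpha}]>\eta$. The system is \emph{$\eta$-sound} if, for every $s$ and every such family of sets,
\[
\Pr_{u\in V_{s+1}}[u\text{ is bad}]\le\eta\Pr_{v\in V_s}[A_v\ne\emptyset].
\]
\end{definition}

\begin{lemma}\label{lem:sound}
For all $H$ and $0<\eta<1$ there are $q$ and $D$ such that, for every $n_0$, the random system is $\eta$-sound with probability at least $0.99$.
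\end{lemma}
\begin{proof}
Let $\Gamma=|\Sigma_H|=q^{2^H}$ and $k=\lceil\eta q\rceil$. Choose $q$ so large that $k\ge2$ and $k!\ge2e\Gamma/\eta$. Consider one set $[n_0]\times\{\mathbf d\}\subseteq V_s$ and the $Dn_0$ nodes whose arcs lead to it. It suffices to show that if exactly $j\ge1$ nodes of this set have $A_v\ne\emptyset$, then fewer than $j'=\lceil\eta Dj\rceil$ of the nodes above it are bad.

Put $\lambda=j/n_0$. There are at most $(e2^\Gamma/\lambda)^j$ such families of sets. Fix one of them. There are at most $\big(\frac{e}{\eta\lambda}\cdot\Gamma\cdot\frac{q^k}{k!}\big)^{j'}$ ways to choose $j'$ nodes, and a label and $k$ outgoing arcs for each. All $kj'$ chosen arcs project the chosen label into the set at their endpoint with probability at most $(\lambda/q)^{kj'}$. The factor $\lambda$ comes from the permutations and the factor $1/q$ from the shifts. So the fixed family has $j'$ bad nodes with probability at most $(\lambda/2)^{j'}$.

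If $\eta D\ge1$, the total failure probability is at most $HD^H\sum_{j\ge1}(e2^{\Gamma-\eta D})^j$. This is below $0.01$ for large $D$.
\end{proof}

\section{The threshold construction}\label{sec:construction}
Let $h=2^r$ be large, and let $p_0$ be the least volume of a chamber of $(0,1)^h$. Set
\[
\delta=\frac{p_0}{6h^2},\qquad L=\big\lceil(15h^3\delta^{-h-1})^2\big\rceil,\qquad\eta=\frac1{Lh},\qquad N=2hL .
\]
Take $H,\bt,\Pi$ from Lemma~\ref{lem:spread}, and then $q,D$ from Lemma~\ref{lem:sound}. All of these depend only on $h$.

Split $[N]$ into consecutive intervals $\Lambda_1,\dots,\Lambda_{2h}$ of length $L$. Let $\mathcal T$ be the distribution of $T=\bt_{\{i_1,\dots,i_h\}}$, where the indices $i_j\in\Lambda_j$ are uniform, and are independent of each other and of $\bt$.

A \emph{position} is a pair $(u,f)$ with $u\in V_t$ and $f:\Sigma_t\to\{\pm1\}$. An \emph{assignment} is a map $F$ from positions to $\{-1,0,1\}$ with $F(u,-f)=-F(u,f)$. A \emph{comparison} of two positions $p,p'$ has cost $|F(p)-F(p')|$ and volume $|F(p)|+|F(p')|$.

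A \emph{table} $X$ gives a sign $X_t(a)$ to each \emph{entry} $(t,a)$, where $t\in[H]$ and $a\in\Sigma_t$. A chain $c$ partitions the entries into $q$ \emph{blocks}
\[
B_\ell:=\{(t,a):\pi_{t\to0}(a)=\ell\},\qquad\ell\in\Sigma_0 .
\]
Given $c$, a set $T=\{t_1<\dots<t_h\}\subseteq[H]$, a point $w$ and a table $X$, we define two positions:
\[
p(w,X):=\Big(z_{t_h},\ \sgn\sum_{j\le h}w_j\,X_{t_j}\circ\pi_{t_h\to t_j}\Big),\qquad
p'(w,X):=\Big(z_{t_{h-1}},\ \sgn\sum_{j<h}w_j\,X_{t_j}\circ\pi_{t_{h-1}\to t_j}\Big).
\]
The position $p(w,X)$ depends on $w$ only through its chamber $K$, and we also write it as $p(K,X)$.

\begin{center}
\begin{tabular}{|p{0.88\textwidth}|}
\hline
\texttt{ThresholdTests}$(h)$

Choose a chain $c$, a table $X$ and $w\in(0,1)^h$ uniformly, and choose $T\sim\mathcal T$.
\begin{enumerate}
\item \emph{Wall test.} For each pair of adjacent chambers, compare $p(K,X)$ with $p(K',X)$, with weight $\ar(K,K')$.
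\item \emph{Top test.} Compare $p(w^{(h)},X)$ with $p'(w,X)$, with weight $\sqrt h$.
\item \emph{Entry test.} Obtain $X'$ by resampling each entry with probability $h^{-2}$. Compare $p(w,X)$ with $p(w,X')$, with weight $h$.
\item \emph{Block test.} Obtain $X'$ by resampling each whole block with probability $h^{-1}$. Compare $p(w,X)$ with $p(w,X')$, with weight $h$.
\item \emph{Exception test.} Draw $T$ from $\Pi$ instead. Compare $p(w,X)$ with $p(w,-X)$, with weight $1$.
\end{enumerate}\\
\hline
\end{tabular}
\end{center}

Let $\cost(F)$ and $\vol(F)$ be the expected weighted sums of the costs and of the volumes of these comparisons. Write $\Psi_{c,T,w}(X):=F(p(w,X))$. This is an odd function of $X$. It depends only on the entries in the layers of $T$, and on the part of $c$ between $z_{t_h}$ and $z_{t_1}$. Define
\[
\mu(T):=\E_{c,w,X}|\Psi_{c,T,w}(X)|,\qquad\mu:=\E_{T\sim\mathcal T}\,\mu(T).
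\]

\begin{theorem}\label{thm:construction}
There is an absolute constant $c_0>0$ such that the following holds for every sufficiently large $h=2^r$, with $C_h:=c_0h^{1/8}/r$.
\begin{enumerate}
\item (Completeness.) In the planted system, some assignment with values $\pm1$ has cost at most $9$.
\item (Soundness.) In an $\eta$-sound system, every assignment satisfies $\cost(F)\ge C_h\mu$ and $\vol(F)\le4^h\cost(F)$.
\end{enumerate}
\end{theorem}

For soundness we measure how strongly $F$ depends on individual blocks. A \emph{random restriction} $\rho$ is sampled as follows. Choose $i\in[2r]$ uniformly, declare each entry \emph{free} with probability $2^{-i}$, and fix all other entries at random. Let $\Psi^\rho$ be the resulting function of the free entries. Put
\[
\nu_\ell(T,w):=\nu_{B_\ell}(\Psi^\rho_{c,T,w}),\qquad
Q:=\E\sum_{\ell\in\Sigma_0}\nu_\ell(T,w)^2,
\]
where $c$, $\rho$, $w$ and $T\sim\mathcal T$ are independent. The next two lemmas assume that
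\begin{equation}\label{eq:cheap}
h\ge16,\qquad\mu>0,\qquad\cost(F)\le C\mu,\qquad1\le C\le\sqrt h .
\end{equation}

\begin{lemma}\label{lem:heavy}
Under \eqref{eq:cheap}, $Q\ge(c_1C^{-3}r^{-4}-1/h)\mu$ for an absolute constant $c_1>0$.
\end{lemma}

\begin{lemma}\label{lem:light}
Under \eqref{eq:cheap}, if the system is $\eta$-sound, then $Q\le(4C/\sqrt h+1/h)\mu$.
\end{lemma}

We postpone their proofs and first derive the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:construction}]
In the planted system let $F(u,f)=f(a_u)$. Then $\Psi_{c,T,w}(X)=\sgn\langle w,\sigma\rangle$, where $\sigma_j=X_{t_j}(a_{z_{t_j}})$. The wall test costs at most $2\sqrt2$ by Lemma~\ref{lem:wall}(c), and the top test costs $0$. The vector $\sigma$ consists of $h$ entries, and all of them lie in the block $B_{a_{z_0}}$. So the entry test and the block test cost at most $2$ each. The exception test costs $2$. The total is at most $9$.

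For soundness, Lemmas~\ref{lem:heavy} and~\ref{lem:light} show that \eqref{eq:cheap} implies $c_1C^{-3}r^{-4}\le6C/\sqrt h$, that is, $C\ge(c_1/6)^{1/4}h^{1/8}/r$. Take $c_0<(c_1/6)^{1/4}$. For large $h$ we have $1\le C_h\le\sqrt h$, so $\cost(F)\ge C_h\mu$. In particular $\mu\le\cost(F)$.

It remains to bound the volume. The entry and block tests together have volume $4h\mu$. The volume of the exception test equals its cost. By Lemma~\ref{lem:wall}(a), the top test has volume at most $2(\sqrt h\mu+\cost(F))$. By Lemma~\ref{lem:wall}(b), applied to $|\Psi|$, the wall test has volume at most $2^h(\sqrt h\mu+\cost(F))$. For large $h$ the sum is at most $4^h\cost(F)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:heavy}}
Write $\Psi=\Psi_{c,T,w}$ and $g=\Psi^\rho$. Differences of values of $\Psi$ have absolute value at most $2$, so the entry test gives
\[
\E\sum_{|S|>h^2}\hat\Psi(S)^2\le2\,\E\sum_S\hat\Psi(S)^2\big(1-(1-h^{-2})^{|S|}\big)
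=\E(\Psi(X)-\Psi(X'))^2\le\frac{2C\mu}h\le\frac\mu2 .
\]
Since $\Psi$ is odd, $\hat\Psi(\emptyset)=0$. So the sets with $1\le|S|\le2^{2r}$ carry expected Fourier weight at least $\mu/2$. For each such $S$, some $i\in[2r]$ has $2^{i-1}\le|S|\le2^i$. For this $i$, the set $S$ contains exactly one free entry with probability $|S|2^{-i}(1-2^{-i})^{|S|-1}\ge1/(2e)$. Let $a_\ell$ be the sum of $\hat g(\{e\})^2$ over the free entries $e\in B_\ell$. By \eqref{eq:restrict},
\[
\E\sum_\ell a_\ell\ge\frac\mu2\cdot\frac1{2r}\cdot\frac1{2e}\ge\frac{\mu}{22r}.
\]
We also have $a_\ell\le2\nu_\ell(T,w)$ and $\sum_\ell a_\ell\le\E_x|g(x)|\le1$.

Select each block with probability $1/h$, and let $Y$ be the sum of $a_\ell$ over the selected blocks. Then
\begin{equation}\label{eq:moments}
\E Y\ge\frac{\mu}{22rh},\qquad\E Y^2\le\frac{\mu}{h^2}+\frac{4Q}h .
\end{equation}

Next we bound a low moment of $Y$. Fix $g$ and the selected blocks. Obtain $x'$ from $x$ by resampling the free entries in these blocks, and let $\mathcal E=\E_{x,x'}(g(x)-g(x'))^2$. Let $\mathcal L(x)=\sum_e\hat g(\{e\})x_e$, where the sum is over the same entries. The variables of $\mathcal L(x)$ are independent of $x'$, so $\E[(g(x)-g(x'))\mathcal L(x)]=Y$. Also $|g(x)-g(x')|^{4/3}\le(g(x)-g(x'))^2$, because the difference is an integer. H\"older's inequality gives
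\[
Y\le\mathcal E^{3/4}\,\|\mathcal L\|_4\le3^{1/4}\mathcal E^{3/4}Y^{1/2},\qquad\text{and hence}\qquad Y^{2/3}\le\tfrac32\mathcal E .
\]
By \eqref{eq:resample} and \eqref{eq:restrict}, the expectation of $\mathcal E$ can only increase if we resample all entries of the selected blocks, rather than only the free ones. So the block test gives $\E\mathcal E\le2C\mu/h$, and $\E Y^{2/3}\le3C\mu/h$.

Finally, H\"older's inequality gives $(\E Y)^4\le(\E Y^{2/3})^3\,\E Y^2$. Together with \eqref{eq:moments}, this yields
\[
\frac{\mu^4}{(22r)^4}\le27C^3\mu^3\Big(\frac\mu h+4Q\Big).
\]
The lemma follows with $c_1=1/(108\cdot22^4)$.\qed

\subsection{Proof of Lemma~\ref{lem:light}}
For an $h$-element set $T\subseteq[H]$, let $\y_T(\ell):=\E_w\,\nu_\ell(T,w)$. This is a vector indexed by $\Sigma_0$ that depends on $(c,\rho)$. We regard it as an element of the Hilbert space with inner product $\langle\y,\y'\rangle=\E_{c,\rho}\sum_\ell\y(\ell)\y'(\ell)$. By Lemma~\ref{lem:influence}(a), $\sum_\ell\y_T(\ell)\le1$ always holds, and $\E_{c,\rho}\sum_\ell\y_T(\ell)\le\mu(T)$. In particular,
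\begin{equation}\label{eq:inner}
0\le\langle\y_T,\y_{T'}\rangle\le\mu(T)\qquad\text{for all }T,T'.
\end{equation}
We first show that separated sets of layers give almost orthogonal vectors. This is the only place where $\eta$-soundness is used.

\begin{claim}\label{cl:orth}
If $\max T<\min T'$, then $\langle\y_T,\y_{T'}\rangle\le\eta(\mu(T)+\mu(T'))$.
\end{claim}
\begin{proof}
Fix $\rho$ and let $s=\max T$. The vector $\y_T$ depends only on the part of the chain from $z_s$ down. For each $v\in V_s$ we define a random set $A_v$. Sample a uniform path from $v$ down to layer $0$. With probability $\y_T(\ell)$, let $A_v=\pi_{s\to0}^{-1}(\ell)$, and with the remaining probability let $A_v=\emptyset$. Then $|A_v|\le|\Sigma_s|/q$, and
\[
\Pr[a\in A_v]=\E\big[\y_T(\pi_{s\to0}(a))\mid z_s=v\big],\qquad
\E_v\Pr[A_v\ne\emptyset]=\E_c\sum_\ell\y_T(\ell).
\]
For $a\in\Sigma_{s+1}$, let $M(a)$ be the sum of $\E_w\,\nu_{(t,a')}(\Psi^\rho_{c,T',w})$ over all entries $(t,a')$ with $t\in T'$ and $\pi_{t\to s+1}(a')=a$. The vector $M$ depends only on the part of the chain from $z_{s+1}$ up. By Lemma~\ref{lem:influence}(a), we have $\|M\|_1\le1$ and $\E_{c,\rho}\|M\|_1\le\mu(T')$, and
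\[
\sum_\ell\y_T(\ell)\y_{T'}(\ell)\le\sum_{a\in\Sigma_{s+1}}M(a)\,\y_T(\pi_{s+1\to0}(a)).
\]
Condition on the upper part of the chain, with $z_{s+1}=u$. The expectation of the right-hand side is
\[
\E_{(A_v)}\sum_aM(a)\Pr_\alpha[\pi_{(u,\alpha)}(a)\in A_{u^\alpha}]\le\eta\|M\|_1+\Pr_{(A_v)}[u\text{ is bad}].
\]
Now average over the upper part of the chain, apply $\eta$-soundness to each outcome of $(A_v)$, and average over $\rho$.
\end{proof}

Recall that $T\sim\mathcal T$ is obtained from $\bt$ and the indices $i_1,\dots,i_h$. Let $\bar\y$ be the average of $\y_T$ over these indices, with $\bt$ fixed.

\begin{claim}\label{cl:mean}
$\E_\bt\|\bar\y\|^2\le5h^2\mu/\sqrt L$.
\end{claim}
\begin{proof}
Within this proof, inner products and norms also include the expectation over $\bt$. The exception test costs $2\,\E_{T\sim\Pi}\,\mu(T)$, so $\eta\,\E_{T\sim\Pi}\,\mu(T)\le\eta C\mu\le\mu/L$. Thus the error in Lemma~\ref{lem:spread} is at most $\mu/L$. In particular, for every $h$-element set $I\subseteq[N]$,
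\[
\|\y_{\bt_I}\|^2\le\E\,\mu(\bt_I)\le2\mu .
\]
For an $h$-element set $J\subseteq[2h]$, let $\mathbf u_J$ be the average of $\y_{\bt_I}$ over all $I$ that contain one element of each interval $\Lambda_j$ with $j\in J$. Then $\bar\y=\mathbf u_{[h]}$.

Suppose that $J'$ is obtained from $J$ by replacing $j\in J$ with $j+1\notin J$. Fix a set $I_0$ with one element in each of the other $h-1$ intervals. For $i\in\Lambda_j\cup\Lambda_{j+1}$, put $\mathbf v_i=\y_{\bt_{I_0\cup\{i\}}}$. For all pairs $i<i'$, the ranks of $i$ and $i'$ in $I_0\cup\{i,i'\}$ are the same. Therefore $\langle\mathbf v_i,\mathbf v_{i'}\rangle=\E\varphi(\bt_{I_0\cup\{i,i'\}})$ for one function $\varphi$. By \eqref{eq:inner}, Lemma~\ref{lem:spread} applies to $\varphi$. So all these inner products are within $\mu/L$ of a common value $\kappa\ge0$.

Let $x_i=1/L$ on $\Lambda_j$ and $x_i=-1/L$ on $\Lambda_{j+1}$. Since $\sum_ix_i=0$,
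\[
\Big\|\sum_ix_i\mathbf v_i\Big\|^2=\sum_{i,i'}x_ix_{i'}\big(\langle\mathbf v_i,\mathbf v_{i'}\rangle-\kappa\big)\le\frac2L\cdot2\mu+4\cdot\frac\mu L=\frac{8\mu}L .
\]
Averaging over $I_0$ gives $\|\mathbf u_J-\mathbf u_{J'}\|\le\sqrt{8\mu/L}$.

We can pass from $[h]$ to $J^*=\{h+1,\dots,2h\}$ in $h^2$ such steps. By Claim~\ref{cl:orth}, $\langle\bar\y,\mathbf u_{J^*}\rangle\le4\eta\mu$. Hence
\[
\|\bar\y\|^2=\langle\bar\y,\mathbf u_{J^*}\rangle+\langle\bar\y,\bar\y-\mathbf u_{J^*}\rangle\le4\eta\mu+\sqrt{2\mu}\cdot h^2\sqrt{8\mu/L}\le5h^2\mu/\sqrt L .\qedhere
\]
\end{proof}

We now tie each block to a layer. Fix $\bt,c,\rho$. For $0\le j\le h$, let
\[
m_j(\ell):=\E[\y_T(\ell)\mid i_1,\dots,i_j],\qquad\theta_j:=\delta^{h+1-j}.
\]
Thus $m_0=\bar\y$ and $m_h=\y_T$. The \emph{owner} of $\ell$ is the least $j$ with $m_j(\ell)>\theta_j$, and is $\infty$ if there is no such $j$. The owner depends on the indices $i_1,\dots,i_h$, but not on $w$. We split the sum defining $Q$ according to the owner.

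\paragraph{Owner $0$.} Since $\nu_\ell\le1$, these terms contribute at most
\[
\E\sum_\ell\bar\y(\ell)\,\1[\bar\y(\ell)>\theta_0]\le\frac{\E_\bt\|\bar\y\|^2}{\theta_0}\le\frac{5h^2\mu}{\sqrt L\,\delta^{h+1}}\le\frac\mu{3h}.
\]

\paragraph{Owner $\infty$.} Here $\E_w\nu_\ell(T,w)\le\delta$. The quantity $\nu_\ell(T,w)$ is constant on each chamber, so it is always at most $\delta/p_0$. These terms contribute at most $(\delta/p_0)\,\E\sum_\ell\nu_\ell(T,w)\le\mu/(3h)$.

\paragraph{Owners in $[h]$.} If $\ell$ has owner $j$, we replace $\nu_\ell(T,w)^2$ by $\nu_\ell(T,w^{(j)})^2$. By Lemma~\ref{lem:wall}(a), the error averaged over $w$ is at most $\per(\nu_\ell(T,\cdot)^2)/\sqrt h$, whichever $j$ is the owner. By Lemma~\ref{lem:influence}(b),
\[
\E\sum_\ell\per(\nu_\ell(T,\cdot)^2)\le4\,\E\sum_{\{K,K'\}}\ar(K,K')\,|F(p(K,X))-F(p(K',X))| ,
\]
which is four times the cost of the wall test.

For $j<h$, put $\nu^{(j)}_\ell=\nu_\ell(T,w^{(j)})$. For $j=h$, let $\nu^{(h)}_\ell$ be the noisy influence of $B_\ell$ on the restriction by $\rho$ of $X\mapsto F(p'(w,X))$. By Lemma~\ref{lem:influence}(b), replacing $\nu_\ell(T,w^{(h)})^2$ by $(\nu_\ell^{(h)})^2$ adds an error of at most $4/\sqrt h$ times the cost of the top test. The two replacements together therefore have error at most $4C\mu/\sqrt h$.

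For every $j\in[h]$, the number $\nu^{(j)}_\ell$ does not depend on $i_j$, because the position that defines it does not involve the $j$th layer of $T$. Moreover, Lemmas~\ref{lem:influence}(a) and~\ref{lem:wall}(a), together with the top test, give
\[
\E\sum_\ell\nu^{(j)}_\ell\le\mu+\cost(F)/\sqrt h\le2\mu .
\]
Condition on everything except $i_j$. The block $\ell$ can have owner $j$ only if $m_{j-1}(\ell)\le\theta_{j-1}$ and $m_j(\ell)>\theta_j$. Since $\E_{i_j}m_j(\ell)=m_{j-1}(\ell)$, Markov's inequality shows that this has probability at most $\theta_{j-1}/\theta_j=\delta$. Therefore
\[
\sum_{j=1}^h\E\sum_\ell(\nu^{(j)}_\ell)^2\,\1[\ell\text{ has owner }j]\le2h\delta\mu\le\frac\mu{3h}.
\]
Adding the three cases gives $Q\le(4C/\sqrt h+1/h)\mu$.\qed

\section{Lower bounds for testers}\label{sec:lower}
Fix a sufficiently small $\phi$. Let $h$ be the largest power of two with $h\le\frac14\log(1/\phi)$. Then $4^hC_h\le1/\phi$, and $C_h/\log^{1/9}(1/\phi)\to\infty$ as $\phi\to0$.

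\subsection{A graph of bounded degree}
Add to \texttt{ThresholdTests} a sixth test, which compares $p(w,X)$ with itself and has weight $1/\phi$. It costs nothing and has volume $2\mu/\phi$. By Theorem~\ref{thm:construction}, in an $\eta$-sound system the six tests satisfy
\begin{equation}\label{eq:volume}
\vol(F)\le\Big(\frac2{\phi C_h}+4^h\Big)\cost(F)\le\frac3{\phi C_h}\cost(F).
\end{equation}

Each comparison is specified by a chain and an \emph{outcome}. The outcome records the test, the set $T$, the relevant chambers, the table, the names of the entries or blocks to be resampled, and a second table that supplies the fresh values. There are finitely many outcomes $o$. Each has a total weight $\lambda(o)$, the probability times the weight of the test, which depends neither on the chain nor on the shifts. Discard outcomes of weight $0$, and let $M=1/\min_o\lambda(o)$. For each of the $\mathcal N=n_0D^Hq^H$ chains, take $\lceil M\lambda(o)\rceil$ copies of each comparison. This number lies between $M\lambda(o)$ and $2M\lambda(o)$.

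Introduce one variable for each pair of positions $\{(u,f),(u,-f)\}$. The comparisons become a list of $m_0\ge M\mathcal N/\phi$ equations of the form $x=\pm x'$. We turn this list into a graph $G$ in two standard steps.
\begin{enumerate}
\item Give each equation two private variables, called \emph{ports}, in place of its two original variables. The ports that replace the same variable form a \emph{cloud}. There is an absolute constant $d_0\ge1$ such that, for every $k$, some $d_0$ permutations of $[k]$ define a multigraph in which every set $S$ with $|S|\le k/2$ has at least $|S|$ boundary edges (see~\cite{PY91}). Fix one such multigraph for each $k$. Place it on every cloud of size $k$, using a fixed order of the ports, and make each of its edges an equality.
\item Replace each equation $x=x'$ by a path of length $4$. Replace each equation $x=-x'$ by a path of length $3$ with a pendant edge at an inner vertex. Each of these gadgets has three new vertices and four edges.
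\end{enumerate}
Each port owns $d_0$ of the cloud equalities, one for each permutation. So the vertex set and the number $4(1+2d_0)m_0$ of edges do not depend on the shifts. The graph is simple and has $\kappa n_0$ vertices, where $\kappa$ depends only on $\phi$. To obtain any given large number $n$ of vertices, take $n_0=\lfloor n/\kappa\rfloor$ and attach fewer than $\kappa$ leaves to distinct ports. The maximum degree is at most $d:=2d_0+2$.

\begin{lemma}[Completeness]\label{lem:graph-complete}
For the planted system, $\tau(G)\le\phi$.
\end{lemma}
\begin{proof}
The assignment of Theorem~\ref{thm:construction} violates at most $9M\mathcal N$ equations, since each violated comparison costs $2$. Give every port the value of its variable. This extends to a $2$-coloring of $G$ with one monochromatic edge for each violated equation and no others. The graph has at least $12m_0\ge12M\mathcal N/\phi$ edges.
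\end{proof}

\begin{lemma}[Soundness]\label{lem:graph-sound}
For an $\eta$-sound system, $\beta(G)\ge\phi\log^{1/9}(1/\phi)$.
\end{lemma}
\begin{proof}
Let $F':V(G)\to\{-1,0,1\}$, and let $Z=\sum_{uv\in E(G)}|F'(u)+F'(v)|$. By the triangle inequality, the gadget of an equation $x=\pm x'$ contributes at least $|F'(x)\mp F'(x')|$ to $Z$. Let $Z_1$ be the contribution of the cloud equalities.

Define an assignment $F$ by taking a median of $F'$ on each cloud, and the value $0$ on variables that do not occur. Apply the expansion of each cloud to the level sets of $F'$ above and below the median. This gives $\sum_{\text{ports }x}|F'(x)-F(x)|\le Z_1$. Hence the total cost of $F$ on the list of $m_0$ comparisons is at most $(Z-Z_1)+Z_1=Z$. By \eqref{eq:volume}, and allowing a factor $2$ for the rounding of weights,
\[
\sum_{\text{ports }x}|F'(x)|\le Z_1+\sum_{\text{ports }x}|F(x)|\le\Big(1+\frac6{\phi C_h}\Big)Z .
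\]
Every other vertex $v$ lies in a gadget, or is a leaf, attached to some port $x$. Then $|F'(v)|$ is at most $|F'(x)|$ plus the contribution of that gadget or leaf to $Z$. Since the degrees are bounded, $\vol(F')=O(Z/(\phi C_h))$ with an absolute constant. So $\beta(G)=\Omega(\phi C_h)$, which proves the lemma for small $\phi$.
\end{proof}

\subsection{The query lower bound}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Give the algorithm all the permutations $P_{\mathbf d,\alpha}$ for free, so that only the shifts are unknown. Every vertex of $G$ belongs to a comparison, and hence to a chain $c$. A comparison is determined by its outcome and by the shifts on its chain. A variable at a node $u$ occurs only in comparisons whose chains pass through $u$. So a query at a vertex can be answered from the shifts on the chains that share a node with $c$. These are at most $K_0$ shifts, where $K_0$ depends only on $\phi$, and their locations do not depend on the values of the shifts.

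An algorithm that makes $Q_0$ queries to $G$ can therefore be simulated with $K_0Q_0$ queries to the shifts, or $2K_0Q_0$ in the quantum case. In both cases its acceptance probability is a polynomial of degree at most $4K_0Q_0$ in the indicator variables $\1[b_e=b]$~\cite{BBCMW01}. Suppose that $4K_0Q_0\le\gamma n_0$. By Lemma~\ref{lem:independent}, the acceptance probabilities on the planted system and on the random system then differ by at most $0.01$.

The planted system always gives $\tau(G)\le\phi$, by Lemma~\ref{lem:graph-complete}. The random system gives $\beta(G)\ge\phi\log^{1/9}(1/\phi)$ with probability at least $0.99$, by Lemmas~\ref{lem:sound} and~\ref{lem:graph-sound}. For a correct algorithm the two acceptance probabilities differ by at least $1/3-0.01$. Hence $Q_0>\gamma n_0/(4K_0)=\Omega(n)$.
\end{proof}

\subsection{Small sets}
\begin{proof}[Proof of Corollary~\ref{cor:sse}]
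Apply Theorem~\ref{thm:main} with parameter $\varepsilon=\phi^*/4$ to graphs $G$ on $\lfloor k/2d\rfloor$ vertices. Let $G'$ be a disjoint union of copies of $G$, with $m$ edges in total. Each query to $G'$ is one query to $G$, and each copy has volume at most $k/2$. If $\beta(G)\ge\varepsilon\log^{1/9}(1/\varepsilon)$, then $\beta(G')=\beta(G)\ge\phi$, so $G'$ is a signed $(k,\phi)$-expander.

Suppose instead that $\tau(G)\le\varepsilon$. Fix a $2$-coloring of $G'$ with at most $\varepsilon m$ monochromatic edges, and modify at most $\varepsilon m$ edges of $G'$. A copy whose volume now exceeds $k$ has gained at least its original volume. So these copies had total volume at most $2\varepsilon m$. The other copies have total volume at least $2m-4\varepsilon m$ after the modification.

Restrict the coloring to each of the other copies in turn. The numerators of the resulting ratios $\beta$ add up to at most $4\varepsilon m$. So one of these colored sets has volume at most $k$ and ratio at most $2\varepsilon/(1-2\varepsilon)<\phi^*$. Thus $G'$ is $\varepsilon$-far from every signed $(k,\phi^*)$-expander. A tester therefore distinguishes the two cases of Theorem~\ref{thm:main}, and makes $\Omega(k)$ queries.
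\end{proof}

\section{Conclusions}\label{sec:conclusion}
We have shown that every sublinear tester for signed expansion, for its small set version, or for the distance to bipartiteness loses an unbounded factor as the threshold tends to $0$. This holds for all testers, whether or not they use random walks, and also for quantum testers.

Two questions remain. First, we have not proved the same statement for unsigned conductance. The proof of Lemma~\ref{lem:heavy} uses that assignments are odd. We expect that our graphs do have sparse unsigned cuts, so a different construction seems to be needed. Second, the gap that we show to be necessary is polylogarithmic in $1/\phi$, whereas Cheeger's inequality loses a factor of order $1/\phi$. It would be interesting to know whether, for fixed $\phi$, a tester with $o(n)$ queries can achieve a polylogarithmic gap.

\begin{thebibliography}{99}
\bibitem{ALMM19} N.~Alon, R.~Livni, M.~Malliaris and S.~Moran. Private PAC learning implies finite Littlestone dimension. In \emph{STOC}, 2019.
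\bibitem{Bal86} K.~Ball. Cube slicing in $\mathbb R^n$. \emph{Proc. Amer. Math. Soc.}, 97:465--473, 1986.
\bibitem{BBCMW01} R.~Beals, H.~Buhrman, R.~Cleve, M.~Mosca and R.~de Wolf. Quantum lower bounds by polynomials. \emph{J. ACM}, 48, 2001.
\bibitem{BGS98} M.~Bellare, O.~Goldreich and M.~Sudan. Free bits, PCPs, and nonapproximability: towards tight results. \emph{SIAM J. Comput.}, 27, 1998.
\bibitem{BOT02} A.~Bogdanov, K.~Obata and L.~Trevisan. A lower bound for testing 3-colorability in bounded-degree graphs. In \emph{FOCS}, 2002.
\bibitem{Bou02} J.~Bourgain. On the distribution of the Fourier spectrum of Boolean functions. \emph{Israel J. Math.}, 131, 2002.
\bibitem{CKKMP18} A.~Chiplunkar, M.~Kapralov, S.~Khanna, A.~Mousavifar and Y.~Peres. Testing graph clusterability: algorithms and lower bounds. In \emph{FOCS}, 2018.
\bibitem{CS10} A.~Czumaj and C.~Sohler. Testing expansion in bounded-degree graphs. \emph{Combin. Probab. Comput.}, 19, 2010.
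\bibitem{DGKR05} I.~Dinur, V.~Guruswami, S.~Khot and O.~Regev. A new multilayered PCP and the hardness of hypergraph vertex cover. \emph{SIAM J. Comput.}, 34, 2005.
\bibitem{ER50} P.~Erd\H{o}s and R.~Rado. A combinatorial theorem. \emph{J. London Math. Soc.}, 25, 1950.
\bibitem{Fei25} Y.~Fei. Unbounded-width CSPs are untestable in a sublinear number of queries. arXiv:2510.27012.
\bibitem{GR99} O.~Goldreich and D.~Ron. A sublinear bipartiteness tester for bounded degree graphs. \emph{Combinatorica}, 19, 1999.
\bibitem{GR00} O.~Goldreich and D.~Ron. On testing expansion in bounded-degree graphs. ECCC TR00-020, 2000.
\bibitem{GR02} O.~Goldreich and D.~Ron. Property testing in bounded degree graphs. \emph{Algorithmica}, 32, 2002.
\bibitem{HHMOW17} J.~H\aa stad, S.~Huang, R.~Manokaran, R.~O'Donnell and J.~Wright. Improved NP-inapproximability for 2-variable linear equations. \emph{Theory of Computing}, 13, 2017.
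\bibitem{JK24} A.~V.~Jha and A.~Kumar. A sublinear time tester for Max-Cut on clusterable graphs. In \emph{ICALP}, 2024.
\bibitem{KS11} S.~Kale and C.~Seshadhri. An expansion tester for bounded degree graphs. \emph{SIAM J. Comput.}, 40, 2011.
\bibitem{KSS26} C.~Kayal, S.~Sen and D.~Szab\'o. Near-optimal quantum query lower bounds on bipartiteness and expansion testing in the bounded-degree graph model. arXiv:2610.01752.
\bibitem{KKO18} G.~Kindler, N.~Kirshner and R.~O'Donnell. Gaussian noise sensitivity and Fourier tails. \emph{Israel J. Math.}, 225, 2018.
\bibitem{LP13} A.~Li and P.~Peng. Detecting and characterizing small dense bipartite-like subgraphs by the bipartiteness ratio measure. In \emph{ISAAC}, 2013.
\bibitem{LP15} A.~Li and P.~Peng. Testing small set expansion in general graphs. In \emph{STACS}, 2015.
\bibitem{NS10} A.~Nachmias and A.~Shapira. Testing the expansion of a graph. \emph{Inform. and Comput.}, 208, 2010.
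\bibitem{OD14} R.~O'Donnell. \emph{Analysis of Boolean Functions}. Cambridge University Press, 2014.
\bibitem{OAI26a} OpenAI. Constant-factor hardness of Min-UnCut. Preprint, \texttt{github.com/openai/math}, September 2026.
\bibitem{OAI26b} OpenAI. Constant-factor hardness of uniform sparsest cut. Preprint, \texttt{github.com/openai/math}, September 2026.
\bibitem{PY91} C.~Papadimitriou and M.~Yannakakis. Optimization, approximation, and complexity classes. \emph{J. Comput. System Sci.}, 43, 1991.
\bibitem{PRR06} M.~Parnas, D.~Ron and R.~Rubinfeld. Tolerant property testing and distance approximation. \emph{J. Comput. System Sci.}, 72, 2006.
\bibitem{PY23} P.~Peng and Y.~Yoshida. Sublinear-time algorithms for Max Cut, Max E2Lin$(q)$, and Unique Label Cover on expanders. In \emph{SODA}, 2023.
\bibitem{Tre12} L.~Trevisan. Max Cut and the smallest eigenvalue. \emph{SIAM J. Comput.}, 41, 2012.
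\bibitem{Yos11} Y.~Yoshida. Lower bounds on query complexity for testing bounded-degree CSPs. In \emph{CCC}, 2011.
\bibitem{Yos26} Y.~Yoshida. Tolerant testing for bipartiteness and unique games. arXiv:2605.17760.
\end{thebibliography}

\end{document}
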